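\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantum spherical model with arbitrary competing interactions: the possible critical exponents up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the values that the susceptibility exponent $\gamma$ can take in the quantum mean spherical model with periodic finite-range interactions, of any signs, in $d\leq3$ dimensions. For thermal transitions in $d=3$ and quantum transitions in $d=2$, $\gamma$ is an even integer and there is no logarithmic correction. For quantum transitions on three-dimensional Bravais lattices, the values form an explicit set, $1,\frac43,\frac32,\frac85,\ldots,2,\frac{12}5,\frac83,\frac{20}7,3,\ldots$, which accumulates only at the even integers. If lattices with a basis are allowed, every rational $\gamma\geq2$ occurs as well. On Bravais lattices we also prove that the critical borders, $T_c$ in $d=3$ and $g_c$ in $d=2$, are continuous in the couplings. In $d=3$, $g_c$ is continuous wherever $\gamma<4$, but it can jump at $\gamma=4$.
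\end{abstract}

\section{Introduction}

The spherical model \cite{BK,LW,Joyce} and its quantum version \cite{Obermair,Vojta} remain soluble when the interactions compete. This has led to exact results for classical Lifshitz points \cite{HLS}, Lifshitz points of higher order \cite{Selke,FH}, and quantum Lifshitz points \cite{Dutta}. Bienzobaz and Salinas \cite{BS} studied the quantum model on a hypercubic lattice, with first-neighbour couplings $J_1>0$ and second-neighbour couplings $J_2<0$ along $m$ axes. They analysed the critical borders, dimensions and exponents in terms of $p=-J_2/J_1$. Diagonal couplings were added in \cite{GBG}.

Each of these works treats a prescribed family of couplings. It is also known that the exponents depend only on the power law of the density of states at the band edge \cite{Joyce,Cassi}, as in the ideal Bose gas \cite{Camacho}. We ask which power laws, and hence which exponents, can arise from \emph{any} finite-range interaction. The power in question is a real log canonical threshold. For analytic functions of two variables it is given by a Newton polygon \cite{Varchenko,Greenblatt}, and its possible values are well understood \cite{Kuwata,Collins}. In three variables the Newton polyhedron no longer suffices \cite{Varchenko}, and we know of no earlier list of the values needed here.

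We consider a periodic lattice in $d$ dimensions, with $b$ sites per cell, and the quadratic form
\begin{equation}
\overline{\mathcal H}=\frac g2\sum_lP_l^2-\frac12\sum_{k,l}J_{kl}S_kS_l+\mu\sum_lS_l^2,
\qquad [S_k,P_l]=i\delta_{kl}.
\end{equation}
The couplings $J_{kl}$ are real, symmetric, periodic and of finite range, and are otherwise arbitrary. The chemical potential $\mu$ is fixed by requiring that the average of $\langle S_l^2\rangle$ over the sites be $1$. We set $\hbar=k_B=1$.

We prove that, whenever there is a transition,
\begin{equation}\label{main}
\gamma\in\begin{cases}
\{2,4,6,\ldots\}, & d=3,\ T>0,\ \text{any }b,\\
\{2,4,6,\ldots\}, & d=2,\ T=0,\ \text{any }b,\\
\Gamma, & d=3,\ T=0,\ b=1,\\
\{\frac{2n}{n+1}:n\geq1\}\cup\left(\mathbb Q\cap[2,\infty)\right), & d=3,\ T=0,\ b\text{ unrestricted},
\end{cases}
\end{equation}
where $n$ is an integer and
\begin{equation}\label{Gamma}
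\Gamma=\left\{\frac{2(c_1c_2-a_1a_2)}{c_1+c_2-a_1-a_2}:\ a_i,c_i\in\mathbb Z_{\geq0},\ \max(a_1,a_2)<\min(c_1,c_2)\right\}.
\end{equation}
Every listed value occurs, and there are no other transitions for $d\leq3$. In the first three cases we also find all possible logarithmic corrections. The main step is a reduction from three variables to two, in Section~\ref{s:quantum}. We then determine when the critical border is continuous in the couplings, and return to the model of \cite{BS}.

\section{The quantum mean spherical model with finite-range interactions}

Let $\hat J(q)$ be the $b\times b$ Hermitian matrix obtained by Fourier transformation over the cells, and let $2\mu_c$ be its largest eigenvalue over the Brillouin zone. We write
\[
K(q)=2\mu_c-\hat J(q),\qquad r=2(\mu-\mu_c).
\]
The matrix $K$ is analytic and positive semidefinite. Its lowest eigenvalue, $\varepsilon(q)$, has minimum zero. The squared normal frequencies are the eigenvalues of $g(r+K)$, so in the thermodynamic limit the spherical condition reads \cite{Vojta,BS}
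\begin{equation}\label{constraint}
1=\Phi(r)\equiv\frac1b\int\frac{d^dq}{(2\pi)^d}\operatorname{Tr}F\big(r+K(q)\big),
\end{equation}
with
\[
F(x)=\frac12\sqrt{\frac gx}\,\coth\frac{\sqrt{gx}}{2T}=T\sum_{n\in\mathbb Z}\frac1{x+4\pi^2n^2T^2/g}.
\]
There is a solution $r>0$, the paramagnetic phase, exactly when $\Phi(0)>1$. The critical surface is $\Phi(0)=1$. The susceptibility of a critical mode is $1/r$, and the energy gap is $\sqrt{gr}$.

We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. For bounded $x$ we have $F\asymp x^{-s}$ and $F''\asymp x^{-s-2}$, where
\[
s=1\quad(T>0),\qquad s=\tfrac12\quad(T=0).
\]

If $\det K\equiv0$, the lowest band is flat and there is no transition. Otherwise $\varepsilon\asymp\det K/\operatorname{Tr}\operatorname{adj}K$. By resolution of singularities \cite{Hironaka,Atiyah}, the zone is covered by finitely many charts in which the numerator, the denominator and the Jacobian are monomials times non-vanishing functions. Integrating these monomials, we find that the fraction $N(E)$ of eigenvalues of $K$ below $E$ satisfies
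\begin{equation}\label{dos}
N(E)\asymp\operatorname{vol}\{\varepsilon<E\}\asymp E^\lambda|\ln E|^\ell\qquad(E\to0),
\end{equation}
with a rational $\lambda>0$ and an integer $\ell\geq0$. If $K(q_0)v=0$ for a unit vector $v$, then $\varepsilon\leq v^\dagger Kv=O(|q-q_0|^2)$. Hence $\lambda\leq d/2$.

\section{Phase diagrams and critical behaviour}

By (\ref{dos}), $\Phi(0)$ is finite if and only if $\lambda>s$. There is thus a quantum critical point $g_c>0$ exactly when $\lambda>1/2$, and a thermal transition, for $g<g_c$, exactly when $\lambda>1$. This excludes $d=1$, as well as $d=2$ at $T>0$. In the remaining cases with $d\leq3$ we have $0<\lambda-s\leq1$, and we put
\begin{equation}
\gamma=\frac1{\lambda-s}.
\end{equation}
An integration by parts gives, for small $r$,
\[
\Phi(0)-\Phi(r)=\int_0^\infty\left[F'(E+r)-F'(E)\right]N(E)\,dE
\asymp r\int_0^{1/2}\frac{E^{1/\gamma-1}|\ln E|^\ell}{E+r}\,dE .
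\]
Let $\tau>0$ be the distance $T-T_c$ at fixed $g$, or $g-g_c$ at $T=0$. Then $\Phi(0)-1\asymp\tau$, because $\partial_TF\asymp1/x$ at $T>0$, and $\Phi(0)=\sqrt{g/g_c}$ at $T=0$. Equation (\ref{constraint}) now gives
\begin{equation}\label{rtau}
\mu-\mu_c\asymp\begin{cases}
\tau^\gamma\,|\ln\tau|^{-\gamma\ell}, & \gamma>1,\\
\tau\,|\ln\tau|^{-1-\ell}, & \gamma=1.
\end{cases}
\end{equation}
So $\gamma$ is the susceptibility exponent, and the gap exponent at $T=0$ is $\gamma/2$. A suitably normalized field $H$ along a critical mode induces an order parameter $H/r$ and adds its square to $\Phi$. This gives $\beta=1/2$ and $\delta=1+2\gamma$, as usual.

It remains to find the possible pairs $(\gamma,\ell)$. We use the integral
\begin{equation}
Z(t)=\int\varepsilon(q)^{-s-t}\,d^dq,\qquad t>0 .
\end{equation}
By (\ref{dos}), it is finite exactly for $t<1/\gamma$, and $Z\asymp(1/\gamma-t)^{-1-\ell}$ as $t\uparrow1/\gamma$. We say that a function with this behaviour has \emph{type} $(\gamma,\ell)$. The type of a finite sum is the largest type of its terms, comparing $\gamma$ first and then $\ell$. We also write $\sigma_j=\sin(q_j/2)$. A polynomial in the $\sigma_j^2$ with minimum zero is the dispersion $\varepsilon$ of a finite-range interaction with $b=1$.

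\subsection{Critical behaviour for $d=3$, $T>0$, and for $d=2$, $T=0$}\label{s:even}

In both cases $2s=d-1$. We consider local integrals
\begin{equation}\label{local}
I(t)=\int_U\varepsilon(x)^{-s-t}\prod_{i=1}^d|x_i|^{-n_it}\,d^dx .
\end{equation}
Here $U$ is a small neighbourhood of the origin, and $\varepsilon$ is the lowest eigenvalue of an analytic positive semidefinite matrix $K(x)$. The $n_i\geq0$ are even integers, and the non-zero ones are distinct. Near any point of the zone, $Z$ has this form with all $n_i=0$.

If $\varepsilon(0)>0$, we call the point \emph{terminal}. Then $I\asymp\prod_i(1-n_it)^{-1}$. Since the largest exponent is not repeated, $I$ has type $(\max n_i,0)$, unless all $n_i$ vanish, in which case it is bounded.

Suppose that $\varepsilon(0)=0$. In a basis adapted to the kernel of $K(0)$ and its orthogonal complement, the block $K_{22}$ is invertible near the origin. The matrix $K$ is congruent, by an invertible analytic matrix, to the direct sum of $K_{22}$ and
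\[
K'=K_{11}-K_{12}K_{22}^{-1}K_{21}.
\]
We may therefore replace $\varepsilon$ by the lowest eigenvalue of $K'$, which is comparable to it. Since $K'\geq0$ and $K'(0)=0$, we have $K'=O(|x|^2)$.

We now blow up the origin. In the sector where $|x_1|$ is the largest coordinate, put
\begin{equation}\label{blow}
x_1=u,\qquad x_i=uy_i,\quad|y_i|\leq1\quad(i>1),
\end{equation}
and proceed likewise in the other sectors. Then $K'=u^2\tilde K$, with $\tilde K$ analytic and positive semidefinite, of lowest eigenvalue $\tilde\varepsilon$. The Jacobian $|u|^{d-1}$ cancels the factor $|u|^{-2s}$ exactly, and the integrand becomes
\[
\tilde\varepsilon^{\,-s-t}\,|u|^{-nt}\prod_{i>1}|y_i|^{-n_it},\qquad n=2+\sum_{i=1}^dn_i .
\]
Near a point of the set $u=0$, we drop the factors with $y_i\neq0$, which are bounded above and below. We obtain an integral of the form (\ref{local}), in which $n$ is strictly larger than all previous exponents.

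The substitutions are one-to-one outside null sets, so every local integral is bounded by a constant times $Z$. It is therefore finite for $t<1/\gamma$. As $\tilde\varepsilon$ is bounded, this forces $n\leq\gamma$. Hence any chain of blow-ups has at most $\gamma/2$ steps.

The sets $\{u=0,\ |y_i|\leq1\}$ are compact. By downward induction on the number of steps, each point of the zone has a neighbourhood covered, up to a null set, by the images of finitely many neighbourhoods of terminal points. The zone is also compact, so $Z$ is comparable to a finite sum of terminal integrals. Thus $\gamma$ is even and $\ell=0$:
\begin{equation}\label{even}
\mu-\mu_c\asymp\tau^{2n}\quad\text{for some integer }n\geq1 .
\end{equation}

Every $n$ occurs, for $\varepsilon=\sum_{j<d}\sigma_j^2+\sigma_d^{2n}$. For $n\geq2$ these are the uniaxial Lifshitz points of \cite{HLS,Selke,FH}. Equation (\ref{even}) shows that they exhaust the unconventional exponents, even when several bands touch at the minimum or the minima are not isolated.

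In $d=3$ we have shown that $\lambda>1$ implies $\lambda=1+1/(2n)$ and $\ell=0$. Consequently the quantum exponents smaller than $2$ are exactly the numbers $2n/(n+1)$, for any $b$.

\subsection{Critical behaviour at $T=0$ on three-dimensional Bravais lattices}\label{s:quantum}

Now $b=1$ and $s=1/2$, and $\varepsilon$ is itself analytic. We need the following theorem of Varchenko \cite{Varchenko}, in the form given by Greenblatt \cite{Greenblatt}. The Newton polygon of $G=\sum G_{ij}x_1^ix_2^j$ is the convex hull of the quadrants $(i,j)+\mathbb R_+^2$ with $G_{ij}\neq0$.

\begin{quote}
Let $G\not\equiv0$ be analytic and non-negative near the origin of $\mathbb R^2$, with $G(0)=0$. In suitable analytic coordinates, let $(h,h)$ be the point where the diagonal enters the Newton polygon. In any sufficiently small neighbourhood of the origin, the area of $\{G<E\}$ is $\asymp E^{1/h}|\ln E|^\ell$, where $\ell=1$ if $(h,h)$ is a vertex and $\ell=0$ otherwise. Coordinates are suitable, in particular, if the polynomials attached to the compact edges have no real zeros off the axes.
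\end{quote}

Thus $Z_G(t)=\int G^{-t}d^2x$ has type $(h,\ell)$. The vertices have even coordinates, since each vertex monomial dominates $G$ along some curve in every quadrant, and $G\geq0$. If $(h,h)$ is a vertex or lies on an unbounded edge, $h$ is therefore even. Otherwise it is interior to an edge from $(2a_1,2c_2)$ to $(2c_1,2a_2)$, with $\max a_i<\min c_i$, and $h$ is the number in (\ref{Gamma}). The even integers belong to $\Gamma$, as we see from $a_1=a_2=0$, $c_1=c_2$. So the type of $Z_G$ lies in the list
\begin{equation}\label{list}
\{(h,0):h\in\Gamma\}\ \cup\ \{(2n,1):n\geq1\}.
\end{equation}
We show that the type of $Z$ lies in the same list.

\paragraph{Removal of quartic zeros.}
We use (\ref{local}) again, with $\varepsilon$ a non-negative analytic function. Its order at the origin is even. An order of $6$ or more is impossible, because $|x|^{-3-6t}$ is not integrable.

If the order is $4$, we apply (\ref{blow}) and write $\varepsilon=u^4\tilde\varepsilon$. The Jacobian $u^2$ cancels $(u^4)^{-1/2}$, and we regain the form (\ref{local}), with the new exponent $n=4+\sum n_i$. This cancellation is modelled on the crepant resolution of Du Val singularities \cite{KM}. As before, $n\leq\gamma$, so any chain of blow-ups has at most $\gamma/4$ steps. By the same covering argument, $Z$ is comparable to a finite sum of integrals (\ref{local}) in which $\varepsilon$ has order $0$ or $2$. Order $0$ gives a bounded integral or the type $(\max n_i,0)$, which is in (\ref{list}).

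\paragraph{An integral in one variable.}
Let $M>0$, $B=\varphi^2+M\leq\rho^2/4$, $\alpha>1/2$ and $0\leq\theta<1$. Then
\begin{equation}\label{oneD}
\int_{-\rho}^{\rho}\frac{|x|^{-\theta}\,dx}{[(x-\varphi)^2+M]^{\alpha}}
\asymp M^{\frac12-\alpha}B^{-\frac\theta2}+\frac{B^{\frac12-\alpha-\frac\theta2}}{1-\theta},
\end{equation}
uniformly in $\theta$ and for $\alpha$ in compact subsets of $(1/2,\infty)$.

To see this, note that the bracket is $\asymp B$ for $|x|\leq\sqrt B/2$. This interval gives the second term. Outside it, $|x|^{-\theta}\leq2B^{-\theta/2}$, so the remainder is at most a constant times the first term. Finally, on $|x-\varphi|\leq\sqrt M$ we have $|x|\leq\sqrt{2B}$, so the integral is also at least a constant times the first term.

\paragraph{Zeros of order two.}
The Hessian is non-zero and positive semidefinite, so after relabelling we have $\partial_3^2\varepsilon(0)>0$. Let $x_3=\varphi(x_1,x_2)$ solve $\partial_3\varepsilon=0$, and let $M(x_1,x_2)\geq0$ be the value of $\varepsilon$ there. Both functions are analytic and vanish at the origin, and
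\[
\varepsilon\asymp(x_3-\varphi)^2+M .
\]
We have $M\not\equiv0$, since otherwise $I$ would diverge for all $t>0$. Put $n=n_3$ and $B=\varphi^2+M$. The integral $I$ diverges if $nt\geq1$. For $nt<1$, Eq.~(\ref{oneD}) with $\alpha=1/2+t$ and $\theta=nt$ gives
\begin{equation}\label{reduction}
I(t)\asymp Z_G(t)+\frac{Z_{G'}(t)}{1-nt},
\end{equation}
where
\[
G=x_1^{n_1}x_2^{n_2}MB^{n/2},\qquad G'=x_1^{n_1}x_2^{n_2}B^{1+n/2}.
\]
Since the $n_i$ are even, $G$ and $G'$ are non-negative analytic functions of two variables. Also $G\leq G'$, so $Z_{G'}\leq Z_G$.

Let $(h,\ell)$ be the type of $Z_G$. If $h>n$, then $I$ has this same type. If $h<n$, it has type $(n,0)$. If $h=n$, it has type $(n,0)$ or $(n,1)$, provided that
\begin{equation}\label{simple}
Z_{G'}(t)\leq\frac C{1-nt}\qquad(t\uparrow1/n).
\end{equation}
All these types are in (\ref{list}), so it remains to prove (\ref{simple}) when $h=n$.

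In this case $Z_{G'}$ is finite for $t<1/n$. If $B$ had order $4$ or more, $G'$ would have order at least $2n+4$, and $Z_{G'}$ would diverge at $t=1/(n+2)$. So $B$ has order $2$. Exchanging $x_1$ and $x_2$ if necessary, we have
\[
B\asymp\big(x_2-\psi(x_1)\big)^2+M_1(x_1),
\]
with $\psi$ and $M_1\geq0$ analytic. We integrate over $x_2$, with $\alpha=t(1+n/2)$ and $\theta=n_2t$. As $t\uparrow1/n$, $\alpha$ tends to $1/2+1/n$, so finiteness of $Z_{G'}$ requires $M_1\not\equiv0$. It also requires $n_2\leq n$, and the non-zero exponents are distinct, so $n_2<n$. Thus $\theta$ stays away from $1$, and the first term of (\ref{oneD}) dominates:
\[
Z_{G'}(t)\asymp\int|x_1|^{-n_1t}\,M_1^{\frac12-\alpha}\,(\psi^2+M_1)^{-\frac\theta2}\,dx_1 .
\]
A non-zero analytic function of one variable is a power of $x_1$ times a non-vanishing factor. The integrand is therefore comparable to a power of $|x_1|$ whose exponent is a decreasing affine function of $t$. Such an integral has at most a simple pole, which proves (\ref{simple}).

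\paragraph{The possible exponents.}
We conclude from (\ref{rtau}) and (\ref{list}) that one of the following holds:
\begin{equation}\label{quantum}
\mu-\mu_c\asymp\begin{cases}
\tau/|\ln\tau|, & \gamma=1,\\
\tau^\gamma, & \gamma\in\Gamma,\ \gamma>1,\\
(\tau/|\ln\tau|)^{\gamma}, & \gamma=2,4,6,\ldots
\end{cases}
\end{equation}
All cases occur. For $\gamma\in\Gamma$ and $\ell=0$, take
\[
\varepsilon=\sigma_1^2+\sigma_2^{2a_1}\sigma_3^{2c_2}+\sigma_2^{2c_1}\sigma_3^{2a_2}+\sigma_2^{2L}+\sigma_3^{2L},\qquad L=c_1c_2 .
\]
For $\gamma=2n$ and $\ell=1$, take
\[
\varepsilon=\sigma_1^2+(\sigma_2\sigma_3)^{2n}+\sigma_2^{2L}+\sigma_3^{2L},\qquad L>2n .
\]
In both examples the only zero is $q=0$. Integration over $q_1$ leaves $Z_G$, where $G$ is a sum of even monomials with positive coefficients, and the quoted theorem applies in the coordinates $\sigma_2,\sigma_3$.

The number $\gamma/2$ in (\ref{Gamma}) increases with each $c_i$, exceeds $a_1$ and $a_2$, and is at least $\frac12\min c_i$. It tends to $c_2$ from below as $c_1\to\infty$. Hence $\Gamma$ accumulates exactly at the positive even integers. Its elements below $3$ have $a_i\leq1$, and they are
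\[
\frac{2n}{n+1}\quad(n\geq1),\qquad2,\qquad\frac{12}5,\qquad\frac83,\qquad\frac{20}7 .
\]
Lifshitz points of arbitrary order, $\varepsilon\asymp\sum q_j^{2n_j}$, do not produce all of $\Gamma$. For example, $(a_1,a_2,c_1,c_2)=(1,1,3,4)$ gives $\gamma=22/5$. This would require $\sum1/n_j=16/11$, which is not a sum of three unit fractions.

The list (\ref{quantum}) also describes all thermal transitions for $d=4$ and $b=1$. There $\lambda>1$ forces every zero to have order $2$, and integration over one variable reduces the problem to the one just solved. Conversely, we may add $\sigma_4^2$ to each example.

\subsection{Critical behaviour at $T=0$ on three-dimensional lattices with a basis}

By (\ref{dos}), $\gamma$ is rational, and the values below $2$ were found in Section~\ref{s:even}. The value $2$ is in $\Gamma$. We now show that every rational $\gamma>2$ occurs.

Put $z_j=1-e^{iq_j}$, and choose integers $b\geq2$ and $L>k\geq1$. Let $A$ be the $b\times b$ matrix with $z_2$ on the diagonal, $z_3^k$ just above it, and zeros elsewhere. We take
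\begin{equation}
K=A^\dagger A+|z_1|^2+|z_3|^{2L}.
\end{equation}
The couplings are real and of finite range, and $\varepsilon$ vanishes only at $q=0$. The on-site couplings can be made equal by adding a positive multiple of $|z_1|^2$ to the first diagonal entry, which changes $\varepsilon$ by a bounded factor only.

Write $x=|z_2|$ and $y=|z_3|$. The non-zero entries of $A^{-1}$ have moduli $y^{kj}/x^{j+1}$, with $0\leq j<b$. The smallest singular value of $A$ is thus comparable to $\min(x,\,x^by^{-k(b-1)})$. Integrating over $q_1$, we have
\[
Z(t)\asymp\int_0^1\!\!\int_0^1\left[\min\big(x,\,x^by^{-k(b-1)}\big)+y^L\right]^{-2t}dx\,dy .
\]
Define $w$ by $bw=L+k(b-1)$, so that $k<w<L$, and let $1/b<2t<1$. At fixed $y$, the range $x\leq y^w$ contributes $\asymp y^{w-2tL}$. The range $y^w\leq x\leq y^k$ contributes at most a constant times as much, and the range $x\geq y^k$ gives a bounded term. Since $b(w+1)>L$, it follows that
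\begin{equation}\label{basis}
\gamma=\frac{2L}{w+1}=\frac{2bL}{L+k(b-1)+b},\qquad\ell=0,
\end{equation}
whenever this number exceeds $2$.

Given integers $P>Q\geq1$, choose $b$ so that $D=bQ-P>0$ and $b-1$ is prime to $P-Q$. The choice $b=P-Q+2$ always works, and $b=2$ works if $P<2Q$. Then $b-1$ is prime to $D$, so there is $k\geq1$ such that $D$ divides $k(b-1)+b$. With
\[
L=\frac PD\,[k(b-1)+b],
\]
we have $L/(w+1)=P/Q$. In particular $L>w$, which implies $L>k$. Equation (\ref{basis}) then gives $\gamma=2P/Q$, and the proof of (\ref{main}) is complete.

Two sites per cell already give all rationals between $2$ and $4$. For instance, $b=2$, $k=1$, $L=5$ gives $\gamma=5/2$, a value that is impossible on a Bravais lattice with $d\leq3$.

\subsection{Continuity of the critical border}

We return to $b=1$, and let the couplings $J$ vary within a fixed range. Put
\[
W_J(r)=\int\frac{d^dq}{(2\pi)^d}\,(r+\varepsilon_J)^{-s}.
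\]
The classical border ($g\to0$, $s=1$) is $T_c=1/W_J(0)$, and the quantum border ($s=1/2$) is $g_c=4/W_J(0)^2$. If $\eta=\max|\varepsilon_J-\varepsilon_{J'}|$, then $\eta\leq C|J-J'|$ and
\begin{equation}\label{compare}
W_J(\eta)\leq W_{J'}(0).
\end{equation}
If $W_{J_0}(0)=\infty$, this shows that $W_J(0)\to\infty$ as $J\to J_0$. The border is therefore continuous wherever it vanishes.

Suppose now that there is a transition at $J_0$. At a zero of $\varepsilon_{J_0}$ where the Hessian has rank $R$, non-negativity gives $\varepsilon_{J_0}\leq C(|x|^2+|y|^4)$, with $y$ in the kernel of the Hessian and $x$ orthogonal to it. Hence $\lambda\leq(d+R)/4$. It follows that $R\geq2s$ at every zero in both cases of Section~\ref{s:even}, and also for $d=3$, $T=0$, $\gamma<4$.

In these cases, choose new local coordinates $(x,y)$, with $x\in\mathbb R^{2s}$, such that the Hessian in $x$ is positive definite. Minimizing over $x$, we have, uniformly for $J$ near $J_0$,
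\[
\varepsilon_J\asymp|x-x_J(y)|^2+M_J(y),\qquad M_J\geq0 .
\]
The derivatives of $M_J$ depend continuously on $J$, and $M_{J_0}\not\equiv0$ because $\lambda>s$. Let $n\geq2$ be the order of $M_{J_0}$ at the origin. Then an $n$th directional derivative of $M_J$ stays away from zero nearby.

By van der Corput's sublevel lemma \cite{CCW}, $|f^{(n)}|\geq1$ on an interval implies that $\{|f|<E\}$ has length at most $C_nE^{1/n}$. Covering the zeros by finitely many neighbourhoods and taking the largest $n$, we obtain $N_J(E)\leq CE^{s+1/n}$, uniformly for $J$ near $J_0$. Thus $W_J(0)-W_J(\eta)\leq C\eta^{1/n}$. Combining this with (\ref{compare}), and exchanging $J$ and $J'$, we find
\begin{equation}
|W_J(0)-W_{J'}(0)|\leq C|J-J'|^{1/n}
\end{equation}
for $J$ and $J'$ near $J_0$.

When $2s=d-1$, $y$ is a single variable, so $\lambda\leq s+1/n$ and $n\leq\gamma$. Therefore $T_c$ in $d=3$ and $g_c$ in $d=2$ are continuous everywhere, and they are H\"older continuous with exponent $1/\gamma$ near any point where they are positive. This exponent cannot be improved. For $\varepsilon=\sum_{j<d}\sigma_j^2+\sin^{2n}q_d+\eta\sigma_d^2$, a small $\eta>0$ lifts the minimum at $q_d=\pi$ and lowers $W(0)$ by at least a constant times $\eta^{1/(2n)}$.

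In $d=3$, we have shown that $g_c$ is continuous wherever $\gamma<4$. This bound is also sharp. The dispersion
\[
\varepsilon=(\sigma_1^2+\sigma_2^2+\sigma_3^2-\eta)^2
\]
has $\lambda=3/4$, $\gamma=4$ and $g_c>0$ at $\eta=0$. For small $\eta>0$ it vanishes on a surface, so $\lambda=1/2$ and $g_c=0$. This example is an avoided critical point of the kind described in \cite{Chayes,Nussinov}.

\subsection{The axial model at $p=1/4$}

At the Lifshitz point of the model of \cite{BS}, we have $\varepsilon\asymp\sum_{j\leq m}q_j^4+\sum_{j>m}q_j^2$. Thus $\lambda=d/2-m/4$ and $\ell=0$. Between the critical dimensions,
\begin{equation}
\gamma=\begin{cases}
4/(2d-m-4), & T>0,\\
4/(2d-m-2), & T=0,
\end{cases}
\end{equation}
which are the standard spherical Lifshitz values (see \cite{HLS} for $T>0$, $m=1$). The powers $3/2$ and $5/2$ given in Section~3.3 of \cite{BS}, and repeated in \cite{GBG}, should accordingly read $4/3$ and $4$. There is no quantum transition at $p=1/4$ for $d=m=2$, as noted in \cite{GBG}.

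\section{Conclusions}

We have found all values of the exponent $\gamma$, and with it the exponent $\delta$ and the gap exponent, in the quantum mean spherical model with periodic finite-range interactions in $d\leq3$. Thermal transitions in three dimensions and quantum transitions in two have even $\gamma$ on any lattice. For quantum transitions in three dimensions the lattice matters. Bravais lattices give exactly the set $\Gamma$, whereas a basis fills all its rational gaps above $2$. The Bravais result rests on a statement of independent interest: the real log canonical thresholds above $1/2$ of non-negative analytic germs in three variables are exactly $1/2$ plus the thresholds of such germs in two variables. On Bravais lattices, the critical border can jump only in the three-dimensional quantum case, and a jump requires $\gamma\geq4$.

We have not classified the logarithmic corrections for $\gamma\geq2$ at $T=0$ on three-dimensional lattices with a basis. We have also not classified the direction-dependent correlation exponents, which are not determined by $\gamma$.

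\end{document}
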